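\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Qbar{{\overline{\mathbf Q}}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\dbar{{\bar\partial}}
\def\low{{\mathsf d}}
\def\half{{\tfrac12}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
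\numberwithin{equation}{section}

\begin{document}

\title{A rank two class number formula for compact Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F67 (primary); 11F27, 11G18, 14G35, 19E15 (secondary)}

\begin{abstract}
We study Beilinson's conjecture at the near-central point for compact Picard modular surfaces and for unitary Shimura varieties of signature $(2r,1)$. Over a CM field of degree $2d$ the standard $L$-function vanishes there to order $d$, and we construct $d$ higher Chow classes with independent regulators. Over a quartic CM field we prove that the determinant of their regulators computes the second derivative of the $L$-function, up to a period given by central critical values, provided that these values are nonzero. For surfaces we verify this proviso for all but finitely many twists in an anticyclotomic tower.
\end{abstract}
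\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be a CM field of degree $2d$ with maximal totally real subfield $F$. The $L$-function of a stable representation in the middle cohomology of a Picard modular surface over $E$ has a trivial zero of order $d$ at the near-central point $s=0$. Beilinson \cite{Bei} predicts that the leading coefficient is a period times the determinant of a $d\times d$ matrix of regulators of higher Chow cycles. For $d=1$, Pollack and Shah \cite{PS} proved a formula of this kind by means of Siegel units and the Kronecker limit formula. For $d>1$ the surfaces are compact, so they carry neither modular units nor Eisenstein series.

We construct the predicted number of classes for every $d>1$, on ball quotients of every even dimension, and we evaluate the determinant when $d=2$. For surfaces the outcome is as follows. We write $x\sim y$ if $x$ and $y$ are nonzero and $x/y$ is algebraic.

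\begin{mthm}\label{mthm:main}
Let $E$ be a quartic CM field. Let $\pi$ be a representation in the middle cohomology of a Picard modular surface over $E$ whose base change to $\GL_3$ is cuspidal. Let $\mathfrak l$ be a prime of $F$ that splits in $E$ and has $F_{\mathfrak l}=\Q_\ell$. There is a period $\Omega(\pi)>0$, given by two critical values of twists of $L(s,\pi)$, such that the following holds for all but finitely many finite order characters $\chi$ of the anticyclotomic $\Z_\ell$-extension of $E$ unramified outside $\mathfrak l$.

Let $X_{/E}$ be the surface at a sufficiently small level, and let $\omega_1,\omega_2$ be the harmonic $(1,1)$-forms of norm one attached to a vector of $\pi\otimes\chi$ at the two complex places of $E$. Then there are $\xi_1,\xi_2\in H^3_{\cM}(X,\Qbar(2))$ such that
\begin{enumerate}
\item the matrix of regulator pairings $(\langle\xi_j,\omega_i\rangle)$ is invertible, and
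\item $|\det(\langle\xi_j,\omega_i\rangle)|\sim\Omega(\pi)\,L''(0,\pi\otimes\chi)$.
\end{enumerate}
\end{mthm}

\subsection{Motivation}

Dirichlet's regulator is a determinant, and so is Beilinson's. The Rankin--Selberg method, however, produces a single integral, which matches the conjecture only at a simple zero. Each additional archimedean place of the base field raises the order of vanishing at our point. To leave imaginary quadratic fields one therefore needs both a new source of classes and a reason for a determinant of integrals to be an $L$-value.

\subsection{Relation to previous work}

The closest result is \cite{PS}. Loeffler, Skinner and Zerbes \cite{LSZ} placed such classes in an Euler system, and Shi \cite{Shi} proved a regulator formula with coefficients. These papers concern imaginary quadratic fields and simple zeros. Ramakrishnan \cite{Ram} proposed building higher cycles from Shimura subvarieties. Garcia \cite{Gar} studied the currents arising from Borcherds products on special cycles, and Ma \cite{Ma} assembled such products into a subcomplex of the Gersten complex and asked whether this leads to Beilinson's conjecture. A different rank two case is studied in \cite{ABH}. We know of no published formula of rank greater than one for stable Picard motives.

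Our guide is the conjecture of Prasanna and Venkatesh \cite{PV}, in the coherent form due to Horawa \cite{Hor}, Oh \cite{Oh} and Horawa--Prasanna \cite{HP}. It predicts that regulators are periods of higher coherent cohomology. Horawa observed that on a Hilbert modular surface Serre duality controls the determinant of these periods, and we use the same observation on another variety. Enlarging a space by a definite summand and dividing by its theta series is the embedding trick of Borcherds \cite{Bor}. Viazovska \cite{Via} and Ehlen \cite{Ehl} used embeddings of this kind to connect weight one forms with logarithms of algebraic numbers. Our geometric input is the theory of Kudla and Millson \cite{KM}, with Raum's proof \cite{Raum} of Kudla's modularity conjecture. The forms in Section \ref{sec:kernel} are variants of the special cocycles of Bergeron, Millson and M{\oe}glin \cite{BMM}.

\subsection{Differential forms}\label{subsec:forms}

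Assume $d\ge2$, and fix a CM type $\iota_1,\dots,\iota_d$. Fix $r\ge1$ and put
\[n=2r+1,\qquad m=r+1.\]
Let $V_1,\dots,V_d$ be Hermitian spaces of dimension $n$ over $E$ with a common finite adelic completion $V_f$, where $V_i$ has signature $(2r,1)$ at $\iota_i$ and is positive definite at the other places. Levels are always contained in a principal congruence subgroup of level at least $3$. For a level $K\subseteq\U(V_f)$ there is a smooth projective variety $X$ over $E$ such that $X_i=X\otimes_{\iota_i}\C$ is the Shimura variety of $\U(V_i)$ for every $i$. Special cycles and the morphisms induced by inclusions of spaces are defined over $E$, compatibly with all these uniformizations; see \cite[Appendix C]{Liu2} and \cite[\S4]{LL}. Picard modular surfaces are the case $r=1$.

Let $\pi$ be an irreducible representation of $\U(V_f)$ occurring in $\varinjlim H^{2r}(X_1,\C)$. We assume that it is \emph{stable}, meaning that its base change $\Pi$ to $\GL_n(\A_E)$ is cuspidal. Then $\Pi$ is tempered \cite{Car}, and $\pi$ occurs exactly once in $\varinjlim H^{r,r}(X_i)$ for each $i$. The word \emph{algebraic} will mean defined over $\Qbar\subseteq\C$. Fix a $\Qbar$-structure on $\pi$ and a nonzero algebraic vector $f\in\pi^K$. Let $\omega_i$ be the corresponding harmonic $(r,r)$-form on $X_i$, scaled so that $|\int_{X_i}\omega_i\wedge\ol{\omega_i}|=1$.

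\subsection{Higher Chow classes}

A class $\xi$ in $H^{2r+1}_\cM(X,\Qbar(m))=\CH^m(X,1)\otimes\Qbar$ is represented by a chain $\sum a_k(Z_k,f_k)$ with $\sum a_k\dv(f_k)=0$. Here $a_k\in\Qbar$, and $f_k$ is a rational function on a subvariety $Z_k$ of codimension $r$, both defined over $E$. We put
\[\langle\xi,\omega_i\rangle=\sum_k a_k\int_{Z_k\otimes_{\iota_i}\C}\log|f_k|\,\omega_i,\qquad \Reg(\xi)=(\langle\xi,\omega_i\rangle)_i\in\C^d.\]
The same formula defines $\langle C,\omega_i\rangle$ for a chain $C$ with arbitrary divisor.

\subsection{$L$-functions}

All $L$-functions are taken without archimedean factors and have center $\half$. The parameter of $\Pi$ at $\iota_i$ is $\bigoplus_{j=-r}^r(z/\bar z)^j$. Since $L(1,\Pi)\neq0$, the function $L(s,\pi)=L(s,\Pi)$ vanishes to order exactly $d$ at $0$. Let $\Sigma$ be the set of nonsplit finite places of $F$ at which $E$ or $\Pi$ ramifies. For a Hecke character $\mu$ of $E$ put
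\[L_0(\mu)=L(\half,\Pi\otimes\mu)\,L(\half,\mu).\]

\begin{defin}\label{def:pair}
A pair $(\mu_+,\mu_-)$ of Hecke characters of $E$ is \emph{admissible} for $\pi$ if
\begin{enumerate}
\item $\mu_\pm|_{\A_F^\times}$ is the quadratic character $\epsilon_{E/F}$, and $\mu_\pm$ is $(z/|z|)^{\pm1}$ at each $\iota_i$,
\item $\mu_{+,w}=\mu_{-,w}$ for all $w\in\Sigma$, and
\item $L_0(\mu_+)L_0(\mu_-)\ne0$.
\end{enumerate}
\end{defin}

We write $x\approx y$ if $x\sim cy$ for a constant $c$ that depends only on $E$, the CM type and $r$.

\subsection{Main theorems}

In Definition \ref{def:lambda} we attach to $\pi$ a $\Qbar$-structure $\Lambda(\pi)$ on $\C^d$. It consists of the periods of a theta lift of $\pi$ in degree one coherent cohomology.

\begin{mthm}[Geometrization]\label{mthm:geom}
For all $d\ge2$ and $r\geq1$, the image of $\Reg$ contains $\Lambda(\pi)$. In particular, it spans $\C^d$.
\end{mthm}

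Choose classes $\xi_1,\dots,\xi_d$ whose regulators form a basis of $\Lambda(\pi)$, and put $R(\pi)=|\det(\langle\xi_j,\omega_i\rangle)|$.

\begin{mthm}[Class number formula]\label{mthm:cnf}
Let $d=2$ and $r\ge1$. For every admissible pair,
\[R(\pi)^2\,L_0(\mu_+)\,L_0(\mu_-)\approx L''(0,\pi)^2.\]
\end{mthm}

\begin{mthm}[Nonvanishing]\label{mthm:nv}
Let $d=2$ and $r=1$. There are characters $\mu_\pm$ such that $(\mu_+\chi^{-1},\mu_-\chi^{-1})$ is admissible for $\pi\otimes\chi$, for all but finitely many $\chi$ as in Main Theorem \ref{mthm:main}.
\end{mthm}

These imply Main Theorem \ref{mthm:main}. Indeed, the nonzero values $L(\half,\mu_\pm\chi^{-1})$ are $\approx1$ by Shimura's theorem \cite{Shim2}. So one period serves for all $\chi$, and it satisfies
\[\Omega(\pi)^{-2}\approx L(\half,\Pi\otimes\mu_+)\,L(\half,\Pi\otimes\mu_-).\]

Our regulator is measured in the Hodge metric. Beilinson's volume differs from this one by periods of the $(r+1)$-st step of the Hodge filtration, which Deligne's conjecture relates to $L_0(\mu_+)L_0(\mu_-)$. As with the Whittaker period in \cite{PS}, this comparison is not proved here. We also do not evaluate the universal constant, prove that our classes are integral, or bound motivic cohomology from above. For $d>2$ we obtain the classes but not the formula.

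\subsection{Overview of proof}

\subsubsection{Geometrization}
The Kudla--Millson series of genus $m$ is holomorphic only in cohomology. Its transgression, integrated against $\omega_i$, is a closed $(0,1)$-form $\eta_i$ on the Shimura variety $S$ of $\U(m,m)$. Embedding $X$ in a larger ball quotient yields a primitive of $\eta_i$ away from the zeros of a theta series. A second embedding shows that two such primitives differ by the regulator of a chain. Applying an algebraic linear form to the resulting \v Cech cocycle gives a higher Chow cycle.

\subsubsection{The determinant}
The $\eta_i$ are orthogonal and have square norm $\approx L(1,\Pi)$. For $d=2$ we move them to the middle coherent cohomology of a quotient $Y$ of a product of two $n$-balls, with coefficients in a square root of the canonical bundle. There Serre duality pairs the middle degree with itself, and this fixes the determinant of the periods. The transfer is a theta lift of equal rank, which accounts for $L_0(\mu_\pm)$. The main difficulty is to prove that it is algebraic in this intermediate degree, where it is not given by cycle classes. This is done in Section \ref{sec:kernel}.

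\subsubsection{Nonvanishing}
The Fourier--Jacobi expansion on the quasi-split group $\U(3)$ supplies nonzero central values for $\Pi$ with prescribed local behavior. We arrange the root numbers so that a theorem of Burungale, He, Tian and Ye \cite{BHTY} applies to the Hecke factors.

\section{Higher Chow classes on ball quotients}\label{sec:chow}

The goal of this section is Proposition \ref{prop:cycles}, which converts linear forms on coherent cohomology into higher Chow cycles.

\subsection{Results that we quote}

Let $Z$ be a Shimura variety, $\ol Z$ a smooth toroidal compactification, and $\cF$ an automorphic vector bundle, extended canonically to $\ol Z$.
\begin{itemize}
\item[(C1)] If the Baily--Borel boundary has codimension $c$, then $H^j(\ol Z,\cF)=H^j(Z,\cF)=H^j(Z^{\rm an},\cF)$ for $j\le c-2$. See \cite{Lan} and \cite[Theorem VI.2.1]{Hts}.
\item[(C2)] Dolbeault forms of moderate growth compute $H^*(\ol Z,\cF)$, and rapidly decreasing ones compute $H^*(\ol Z,\Omega^{\rm top}_{\ol Z}\otimes\cF^\vee)$. Serre duality is given by integration, up to a power of $2\pi\sqrt{-1}$. Harmonic cusp forms inject into both groups \cite{Har}.
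\item[(C3)] In either group, the generalized eigenspace of a system of Hecke eigenvalues that is not Eisenstein consists of harmonic cusp forms. This follows from \cite{Su} and duality.
\item[(C4)] Suppose that at a real place the infinitesimal character of an irreducible $\cF$ is singular for exactly one positive root, which is noncompact. Then exactly two tempered representations have $\dbar$-cohomology for $\cF$. They are limits of discrete series, and each contributes one dimension, in two adjacent degrees \cite[\S3]{Har}.
\end{itemize}
We use two parts of the endoscopic classification for unitary groups \cite{Mok,KMSW,CZ}; see also \cite{AGIKMS,HD} for its foundations.
\begin{itemize}
\item[(E1)] Consider a parameter that is a sum of distinct conjugate self-dual tempered cuspidal representations. Its Hecke eigenvalues are not Eisenstein. The discrete representations with this parameter are tempered, lie in the corresponding local $L$-packets, and have multiplicity one. If the parameter is cuspidal, every member of the global packet is automorphic.
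\item[(E2)] For a unitary group of $F$-rank at most one, the real components of a cohomological discrete automorphic representation lie in the Adams--Johnson packets of its Arthur parameter \cite{CZ,AMR}. In particular, if one of them is an $A_{\mathfrak q}$ whose Levi has a factor $\U(k-1,1)$ with $k\geq2$, then the parameter contains the $k$-dimensional representation of Arthur's $\mathrm{SL}_2$.
\end{itemize}

\subsection{Theta series}

Let $G=\U(m,m)$ be the quasi-split unitary group over $F$. Its symmetric domain $\mathfrak H$ is a product of $d$ Hermitian half-spaces, with variable $\tau$ and imaginary part $v$. Let $S$ be its Shimura variety at a small level. Each component of $S$ carries a line bundle $\cE^k$ whose sections are the modular forms of parallel weight $k$. These have models over $\Qbar$ whose spaces of sections $\cM_k$ consist of the forms with algebraic Fourier coefficients, and Hecke translation preserves the models \cite{Shim}. The boundary of $S$ has codimension $dn\geq 6$, so (C1) applies to $H^1$.

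Hermitian forms are antilinear in the first variable. For a Hermitian space $V$ and a Hecke character $\chi_V$ extending $\epsilon_{E/F}^{\dim V}$, we use the Weil representation of $G\times\U(V)$ on functions on $V^m$ in which $\U(V)$ acts linearly. Given an archimedean Schwartz function $\varphi$ and a finite one $\phi$, we write $\theta(\varphi,\phi)$ for the theta series. We say that $\phi$ is algebraic if its values are, a property preserved by $G(\A_f)$. At a real place, $\varphi$ and $\varphi^\circ$ are always related by
\[\varphi(x)=\varphi^\circ(x)\,e^{-\pi\sum_j(x_j,x_j)},\]
and we take $\varphi^\circ=1$ at definite places unless we say otherwise. We fix one character $\chi_V$ for all the $V_i$. The character of the maximal compact subgroup on the Gaussian of a definite space of dimension $n$ then makes $\cE^n$ a $G(\A_f)$-equivariant bundle.

Let $\low_i\in\mathfrak p^-$ be the lowering operator at the $i$-th place given by $\partial/\partial\bar\tau_{mm}$, scaled so that it acts as $-\partial/\partial v_{mm}$ on functions of $v$ at the base point. The summand of $\mathfrak p^-$ at each place is irreducible under the maximal compact subgroup. Hence a $(0,1)$-form $\eta$ with values in $\cE^k$ is determined by the functions $\eta(\low_1),\dots,\eta(\low_d)$ on the group.

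Suppose that $V$ has signature $(\dim V-1,1)$ at $\iota_i$. Let $\cL$ be the tautological bundle on the ball of negative lines. A vector $x$ defines a section $s_x=(x,\cdot)|_\cL$ of $\cL^{-1}$, and we put $R(x)=\|s_x\|^2$. Normalize $dd^c$ by $dd^c\log|g|^2=\delta_{\dv g}$. The form $dd^c\int_1^\infty e^{-2\pi tR(x)}\,dt/t$ extends smoothly across $s_x=0$ to a form $\varphi^\circ(x)$. For an $m$-tuple put
\[\varphi^\circ(x)=\bigwedge_{j\le m}\varphi^\circ(x_j),\qquad \psi^\circ(x)=e^{-2\pi R(x_m)}\bigwedge_{j<m}\varphi^\circ(x_j).\]
Then $\varphi$ is the Kudla--Millson form, which is closed and has scalar weight $\dim V$. Differentiating the integral gives
\begin{equation}\label{eq:trans}\low_i\varphi=dd^c\psi.\end{equation}

\subsection{Auxiliary spaces}\label{subsec:aux}

Let $P$ be a totally positive definite Hermitian space of large dimension $l$, and fix independent vectors $y_1,\dots,y_m\in P$. A finite Schwartz function $\phi_a$ on $P^m$ has two holomorphic theta series,
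\begin{equation}\label{eq:h}
h_a=\sum_{x\in P^m}\phi_a(x)q^{T(x)},\qquad h_a'=\sum_{x\in P^m}\phi_a(x)\prod_i\iota_i\det\big((x_j,y_k)\big)\,q^{T(x)},
\end{equation}
of weights $l$ and $l+1$. Here $T(x)=\half((x_j,x_k))$.

\begin{lemma}\label{lem:cover}
There are finitely many algebraic $\phi_a$ such that neither the $h_a$ nor the $h_a'$ have a common zero on $\mathfrak H$.
\end{lemma}

\begin{proof}
Both series are nonzero if $\phi_a$ is the characteristic function of a small neighborhood of $(y_1,\dots,y_m)$. The common zero set of either family, over all $\phi_a$, is thus a proper closed subset of $\mathfrak H$. It is stable under $G(F)$, whose orbits are dense, so it is empty. Fix an arithmetic group $\Gamma$. A finite-dimensional $\Gamma$-stable space of Schwartz functions cuts out a Zariski closed subset of $\Gamma\backslash\mathfrak H$. By noetherianity, one such subset is empty.
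\end{proof}

Let $\phi$ be a $K$-invariant finite Schwartz function on $V^m$, and put $\phi^a=\phi\otimes\phi_a$ and $\phi^{ab}=\phi\otimes\phi_a\otimes\phi_b$. Choose a lattice in $P$, and add one or two copies of it to the lattice whose congruence subgroup contains $K$. As levels for $V\oplus P$ and $V\oplus P\oplus P$ we take the stabilizers of all the $\phi^a$, respectively all the $\phi^{ab}$, in the corresponding congruence subgroups. The inclusions of spaces give morphisms of Shimura varieties
\begin{equation}\label{eq:diagram}
u:X\to X',\qquad p_1,p_2:X'\to X'',\qquad p_1u=p_2u,
\end{equation}
where $p_k$ uses the $k$-th copy of $P$. We will use the same construction for another space in Section \ref{sec:kernel}.

\begin{lemma}\label{lem:orth}
If $l$ is large, then $\int_{X_i}u^*\gamma\wedge\omega_i=0$ for all $\gamma\in H^{r,r}(X_i')$.
\end{lemma}

\begin{proof}
Take $\dim X'\geq3r$. By the main theorem of \cite{BMM}, the primitive part of $H^{j,j}$ of each component of $X_i'$ is spanned by projections of special cycles when $j\le r$. So $H^{r,r}(X_i')$ is spanned by classes $(\nu\circ\det)\,c_1(\cL)^{r-j}\,\Theta$. Here $\nu$ is an automorphic character of $\U(1)$ of finite order and $\Theta$ is a value of a Kudla--Millson series of genus $j\le r$. These classes restrict to sums of classes of the same shape on $X_i$. Their integrals against $\omega_i$ are values of theta lifts of twists of $\pi$ to $\U(j,j)$. A nonzero such lift would write a twist of $\Pi$, at almost all places, as the sum of an automorphic representation of $\GL_{2j}$ and a character of $\GL_{n-2j}$. This is impossible because $\Pi$ is cuspidal and $n\ge3$.
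\end{proof}

\subsection{Construction of elements of $\CH^m(X,1)$}

Let $Z(\phi)=\sum_T Z_T(\phi)q^T$ be Kudla's generating series of special cycles of codimension $m$. Its cohomology class on $X_i$ is that of $\theta(\varphi,\phi)$ \cite{KM}. It satisfies the pullback formula $u^*Z(\phi^a)=h_aZ(\phi)$ \cite[\S3]{Liu1}. Raum \cite{Raum} proves that it is modular in the Chow group, so that $Z(\phi)\in\cM_n\otimes\CH^m(X)$ for algebraic $\phi$. The same statements hold on $X'$ and $X''$, in weights $n+l$ and $n+2l$.

\begin{prop}\label{prop:cycles}
Let $\phi$ be algebraic and $K$-invariant. For each $i$ there is a $\dbar$-closed $(0,1)$-form $\eta_i$ on $S$ with values in $\cE^n$ such that
\[\eta_i(\low_i)=\int_{X_i}\theta(\psi,\phi)\wedge\omega_i,\qquad \eta_i(\low_{i'})=0\quad(i'\ne i).\]
For every algebraic linear form $\lambda$ on $H^1(S,\cE^n)$ there is $\xi\in\CH^m(X,1)\otimes\Qbar$ such that $\langle\xi,\omega_i\rangle=\lambda([\eta_i])$ for all $i$.
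\end{prop}

\begin{proof}
Passing to another component of $S$ replaces $\phi$ by an algebraic translate. We may therefore work on one component, and we may shrink its level, since pullback is injective on cohomology.

We first construct chains over $E$. By the moving lemma, choose cycles $Z_a$ on $X'$ and $Z_{ab}$ on $X''$, with coefficients in $\cM_{n+l}$ and $\cM_{n+2l}$, that represent $Z(\phi^a)$ and $Z(\phi^{ab})$ and whose preimages under $u$, $p_1$, $p_2$ and $p_1u$ have the expected codimension. By the pullback formula there are chains with coefficients in $\cM_{n+2l}$ such that
\[p_1^*Z_{ab}-h_bZ_a=\dv C^1_{ab},\qquad p_2^*Z_{ab}-h_aZ_b=\dv C^2_{ab}.\]
Pullback of arithmetic cycles preserves rational equivalence \cite[\S4.4]{GS}. So there are chains $u^*C^k_{ab}$ on $X$ with divisor $u^*\dv C^k_{ab}$ and with $\log|u^*C^k_{ab}|=u^*\log|C^k_{ab}|$ modulo the images of $\partial$ and $\dbar$, at every $\iota_i$. Put
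\begin{equation}\label{eq:C}
C_{ab}=\frac{u^*C^1_{ab}-u^*C^2_{ab}}{h_ah_b},\qquad\text{so that}\qquad \dv C_{ab}=\frac{u^*Z_b}{h_b}-\frac{u^*Z_a}{h_a}.
\end{equation}

Now fix $i$. Let $Z$ be a cycle on $X_i'$ in good position for $u$, and let $\alpha$ be a closed $(m,m)$-form in its cohomology class. Choose a Green current $g$ with $dd^cg+\delta_Z=\alpha$, and set
\[[Z,\alpha]=\int_{X_i}u^*g\wedge\omega_i.\]
The current $g$ is unique modulo harmonic $(r,r)$-forms and the images of $\partial$ and $\dbar$. So $[Z,\alpha]$ is well defined by Lemma \ref{lem:orth}. It is linear in the pair $(Z,\alpha)$, and it is continuous when $Z$ stays in a finite-dimensional space, by Hodge theory. Moreover $[\dv C^k_{ab},0]=-2\langle u^*C^k_{ab},\omega_i\rangle$.

On $\{h_a\ne0\}$ define a smooth section of $\cE^n$ by $\beta_a=h_a^{-1}[Z_a,\theta(\varphi,\phi^a)]$. It is holomorphic in the variables other than the $i$-th. Since $Z_a$ is holomorphic and $u^*\theta(\psi,\phi^a)=h_a\theta(\psi,\phi)$, equation \eqref{eq:trans} gives
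\[\low_i\beta_a=h_a^{-1}[0,dd^c\theta(\psi,\phi^a)]=\int_{X_i}\theta(\psi,\phi)\wedge\omega_i.\]
By Lemma \ref{lem:cover} the forms $\dbar\beta_a$ glue to the required $\eta_i$.

Take a Green current for $Z_{ab}$ with curvature $\theta(\varphi,\phi^{ab})$ and pull it back along $p_1u=p_2u$. This gives
\[[p_1^*Z_{ab},h_b\theta(\varphi,\phi^a)]=[p_2^*Z_{ab},h_a\theta(\varphi,\phi^b)],\]
or equivalently $\beta_a-\beta_b=2\langle C_{ab},\omega_i\rangle$. Up to a universal sign, this \v Cech cocycle represents $[\eta_i]$.

Let $\mathcal C=\bigoplus_{a,b}(h_ah_b)^{-1}\cM_{n+2l}$, a $\Qbar$-space of \v Cech cochains. The form $\lambda$ defines a linear form on the cocycles in $\mathcal C$, which we extend to $\tilde\lambda:\mathcal C\to\Qbar$. The family $(C_{ab})$ is a chain with coefficients in $\mathcal C$. By \eqref{eq:C}, the coefficients of its divisor are coboundaries, which $\tilde\lambda$ kills. Hence $\xi=\pm2\tilde\lambda((C_{ab}))$ has divisor zero. It does not depend on $i$, and $\langle\xi,\omega_i\rangle=\lambda([\eta_i])$.
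\end{proof}

\section{A coherent theta kernel}\label{sec:kernel}

In this section $d=2$. Let $W$ be a Hermitian space of dimension $2m$ with signature $(n,1)$ at both real places. Put $W_k=W\oplus P^k$ for $k=0,1,2$, and let $Y_k$ be the Shimura variety of $\U(W_k)$. Write $Y=Y_0$; it has dimension $2n$. Each $Y_k$ has finite Baily--Borel boundary, so (C1) applies in degrees at most $2m$. We give automorphic bundles on $Y_k$ their canonical $\Qbar$-structures, which are functorial in the Shimura datum and in the homogeneous bundle \cite[Chapter III]{Mil}.

\subsection{Schwartz forms}

We first work at one real place of $W_k$. Let $\cQ=(W_k/\cL)^\vee$, so that $\Omega^1=\cL\otimes\cQ$, and put
\[\cF_k=\cL^m\otimes\Sym^k({\textstyle\bigwedge^m}\cQ).\]
Thus $\cF_0=\cL^m$ and $\cF_1=\Omega^m$. For a vector $x$, let $x^\flat$ be the smooth section of $\cQ$ given by pairing with the projection of $x$ to $\cL^\perp$. Let $s_x^*$ be the smooth section of $\cL$ with $s_xs_x^*=R(x)$. Both $\dbar R(x)$ and $\dbar x^\flat$ are divisible by $s_x$, so
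\[\kappa_k^\circ(x)=\dbar\big(e^{-2\pi R(x)}(x^\flat)^k/s_x\big)\]
extends across $s_x=0$ to a smooth closed form. For an $m$-tuple put
\begin{align*}
\kappa_k^\circ(x)&=\pr\Big(\bigwedge_{j\le m}\kappa_k^\circ(x_j)\Big),\\
\kappa_k'^{\,\circ}(x)&=(-1)^{m-1}2\pi\,\pr\Big(\bigwedge_{j<m}\kappa^\circ_k(x_j)\cdot e^{-2\pi R(x_m)}s^*_{x_m}(x_m^\flat)^k\Big),
\end{align*}
where $\pr$ is the linear map with $\pr(w_1^k\otimes\dots\otimes w_m^k)=(w_1\wedge\dots\wedge w_m)^k$. These are $\cF_k$-valued forms of types $(0,m)$ and $(0,m-1)$.

Choose an orthonormal basis $e_\alpha,e_0$ with $e_0$ negative, and use the coordinates $e_0+\sum z_\alpha e_\alpha$ on the ball. Let $\varphi_0$ be the Gaussian at $z=0$, and consider the vectors of commuting creation operators
\[A_j=\sum_\alpha\Big(\frac{\partial}{\partial\bar x_{j\alpha}}-\pi x_{j\alpha}\Big)d\bar z_\alpha,\qquad B_j=\sum_\alpha\Big(\frac{\partial}{\partial x_{j\alpha}}-\pi\bar x_{j\alpha}\Big)e_\alpha^*.\]
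At $z=0$ we have $x^\flat=\sum\bar x_\alpha e^*_\alpha$, $\dbar R(x)=s_x\sum x_\alpha d\bar z_\alpha$ and $\dbar x^\flat=s_x\sum e_\alpha^*d\bar z_\alpha$. Substituting, we find
\begin{equation}\label{eq:fock}
\kappa_k=(-2\pi)^{-km}(A_1\wedge\dots\wedge A_m)(B_1\wedge\dots\wedge B_m)^k\varphi_0.
\end{equation}
The maximal compact subgroup $\U(m)\times\U(m)$ of $\U(m,m)$ acts on the $A_j$ through one factor and on the $B_j$ through the other. It acts on $\varphi_0$ with scalar weight $\dim W_k-2$. So $\kappa_k$ has scalar weight $\dim W_k-1+k$, and in particular $\kappa_0$ has weight $n$. In the classical variable, passing from $v=1$ to $v=\mathrm{diag}(t_j)$ replaces $R(x_j)$ by $t_jR(x_j)$ in the exponentials defining $\kappa_k^\circ$. Differentiating in $t_m$ gives
\begin{equation}\label{eq:trans2}\low\,\kappa_k=\dbar\kappa'_k.\end{equation}

On the ball of $W_{k-1}\subseteq W_k$, the bundle $\cQ$ restricts to $\cQ\oplus P^\vee$. Define $\cF_k\to\cF_{k-1}$ there by $w^k\mapsto w(y_1\wedge\dots\wedge y_m)\,w_0^{k-1}$, where $w_0$ is the projection of $w$ to $\bigwedge^m\cQ$. From now on, pullbacks include this map. The two composites $\cF_2\to\cF_0$ agree, since both evaluate $w$ on $y_1\wedge\dots\wedge y_m$ in each copy of $P$ and multiply. By \eqref{eq:fock}, for $x'\in P^m$ the form $\kappa_k^\circ(x+x')$ pulls back to $\det((x'_j,y_{j'}))\,\kappa^\circ_{k-1}(x)$. The same rule for $\kappa_1'$ is immediate from its definition.

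We now take exterior products over the two real places, and keep the name $\cF_k$ for the resulting bundle on $Y_k$. Put
\[\Theta_k(\phi)=\theta(\kappa_k\wedge\kappa_k,\phi),\quad \Theta'_{k,1}(\phi)=\theta(\kappa_k'\wedge\kappa_k,\phi),\quad \Theta'_{k,2}(\phi)=(-1)^m\theta(\kappa_k\wedge\kappa_k',\phi).\]
Then $\Theta_k$ is a closed $(0,2m)$-form on $Y_k$, and $\low_i\Theta_k=\dbar\Theta'_{k,i}$. With $u:Y\to Y_1$ and $p_1,p_2:Y_1\to Y_2$ as in \eqref{eq:diagram}, we have $u^*p_1^*=u^*p_2^*$ and
\begin{equation}\label{eq:pull}
p_1^*\Theta_2(\phi^{ab})=h_b'\Theta_1(\phi^a),\quad p_2^*\Theta_2(\phi^{ab})=h_a'\Theta_1(\phi^b),\quad u^*\Theta'_{1,i}(\phi^a)=h_a'\Theta'_{0,i}(\phi).
\end{equation}

\subsection{The auxiliary varieties}

\begin{lemma}\label{lem:primary}
For algebraic $\phi$, the class $[\Theta_2(\phi^{ab})]$ is an algebraic holomorphic modular form with values in $H^{2m}(Y_2,\cF_2)$.
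\end{lemma}

\begin{proof}
The cohomology group is finite-dimensional by (C1), and the class is holomorphic in $\tau$ by \eqref{eq:trans2}. There are no singular modular forms of large weight \cite{Shim}. So it suffices to show that the coefficient of $q^T$ is algebraic for totally positive definite $T$.

This coefficient is the class of a sum over lattice points $x$ with $T(x)=T$, and the class is independent of $v$. Take $v=t\cdot1_m$ at both places and let $t\to\infty$. The term for $x$ is built from $2m$ factors of the form
\[-2\pi t\,e^{-2\pi tR(x_j)}\,\dbar s^*_{x_j}\,(x_j^\flat)^2+O(e^{-2\pi tR(x_j)}).\]
Near the special cycle $Z_x$ cut out by the $2m$ sections $s_{x_j}$, these sections are part of a system of coordinates. Each factor is a Gaussian approximation, in its own coordinate, to the current $-\dbar(1/s_{x_j})(x_j^\flat)^2$. Over a compact set the terms whose cycles miss that set have a sum tending to zero, because $\sum R(x_j)$ grows quadratically on the lattice points with $T(x)=T$. So the coefficient converges weakly to a sum of residue currents on finitely many special cycles of $Y_2$. Since classes are detected by compactly supported closed forms, this limit represents the coefficient.

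On $Z_x$ we have $x_j^\flat=(x_j,\cdot)$. The residue current is the Gysin image of the section of $\cF_2\otimes\det N_{Z_x}$ given by the product over the two places of
\[\big((x_1,\cdot)\wedge\dots\wedge(x_m,\cdot)\big)^2\otimes(ds_{x_1}\wedge\dots\wedge ds_{x_m})^{-1}.\]
This section comes from a $\U(x^\perp)$-invariant section over $\Qbar$ on the compact dual of $Z_x$. It is therefore algebraic, and so is its Gysin image.
\end{proof}

The next lemma is the reason for letting the bundle vary with $k$: the bundle $\cF_1$ is visible in Betti cohomology, while $\cF_0$ is not.

\begin{lemma}\label{lem:vanish}
If $l$ is large, then $H^n(Y_1,\cF_1)=0$.
\end{lemma}

\begin{proof}
The bundle $\cF_1$ is a direct summand of $\Omega^{2m}$. By (C1) and the degeneration of the logarithmic Hodge spectral sequence, our group is a subquotient of $H^{4m-1}(Y_1,\C)$. The boundary is finite and $4m-1<\dim Y_1$, so this is intersection cohomology. By the theorem of Looijenga and Saper--Stern it is $L^2$-cohomology, and it comes from the discrete spectrum.

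Put $N=\dim W_1$. A unitary representation of $\U(N-1,1)$ with cohomology for trivial coefficients is an $A_{\mathfrak q}$ with Levi $\U(1)^c\times\U(N-1-c,1)$. Its cohomology lies in degrees $c,c+2,\dots$. A contribution to $H^{4m-1}$ thus has invariants $c_1,c_2\le4m-1$ at the two places, with $c_1+c_2$ odd. By (E2), its parameter contains representations of $\mathrm{SL}_2$ of dimensions $N-c_1$ and $N-c_2$. For $N>8m$ both exceed $N/2$, so they coincide. Then $c_1=c_2$, a contradiction.
\end{proof}

\subsection{Algebraicity of the lift}

Put $\cF^*=\Omega^{\rm top}_{\ol Y}\otimes\cF_0^{-1}$.

\begin{prop}\label{prop:kernel}
Let $\zeta$ be a rapidly decreasing closed form representing a class in $H^n(\ol Y,\cF^*)$. There is a closed $(0,1)$-form $\vartheta(\phi,\zeta)$ on $S$ with values in $\cE^n$ such that
\[\vartheta(\phi,\zeta)(\low_i)=\int_Y\Theta'_{0,i}(\phi)\wedge\zeta\qquad(i=1,2).\]
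If $\phi$ and $[\zeta]$ are algebraic, then $[\vartheta(\phi,\zeta)]\in H^1(S,\cE^n)$ is $c$ times an algebraic class, where $c$ is a power of $2\pi\sqrt{-1}$ depending only on $r$.
\end{prop}

\begin{proof}
We again work on one component of $S$, of small level. The map $H^n(\ol Y,\cF_0)\to H^n(Y^{\rm an},\cF_0)$ is an isomorphism. By duality and (C2) we can write $\zeta=\zeta_c+\dbar\gamma$ with $\zeta_c$ compactly supported and $\gamma$ rapidly decreasing. By Stokes' theorem, $\dbar\gamma$ contributes the exact form $\pm\dbar_\tau\int_Y\Theta_0(\phi)\wedge\gamma$. So we may assume that $\zeta$ has compact support.

Put $H_k=H^{2m}(Y_k,\cF_k)$. For an exact $\cF_1$-valued $(0,2m)$-form $\dbar\alpha$ on $Y_1$, define
\[\ell(\dbar\alpha)=\int_Yu^*\alpha\wedge\zeta.\]
This is well defined by Lemma \ref{lem:vanish}. It is continuous by the open mapping theorem, since $H_1$ is finite-dimensional. Extend $\ell$ continuously to all closed $(0,2m)$-forms. As $u^*p_1^*=u^*p_2^*$, the functional $\delta=\ell\circ(p_1^*-p_2^*)$ kills exact forms on $Y_2$, so it is a linear form on $H_2$.

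We claim that the extension can be chosen so that $\delta/c$ is algebraic. Let $H_2^0$ be the kernel of $p_1^*-p_2^*:H_2\to H_1$. By Lemma \ref{lem:vanish}, it is the degree $n$ cohomology of the cone of
\[p_1^*-p_2^*:R\Gamma(Y_2,\cF_2)\to R\Gamma(Y_1,\cF_1).\]
The map $u^*$ sends this cone to $R\Gamma(Y,\cF_0)$ and induces $b:H_2^0\to H^n(Y,\cF_0)$. The diagram of varieties and bundles is defined over $\Qbar$, and the comparison of algebraic with Dolbeault cohomology is functorial at the level of complexes (use Godement resolutions). Hence $b$ is algebraic. In Dolbeault terms, $b([\alpha_2])=[u^*\alpha]$ whenever $(p_1^*-p_2^*)\alpha_2=\dbar\alpha$. So on $H_2^0$ the form $\delta$ is $b$ followed by integration against $\zeta$, which is $c$ times an algebraic form by (C2). Changing the extension of $\ell$ by a linear form on $H_1$ changes $\delta$ by an arbitrary form vanishing on $H_2^0$. This proves the claim.

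On $\{h_a'\ne0\}$ put $\beta_a=\ell(\Theta_1(\phi^a))/h_a'$, a smooth section of $\cE^n$. By \eqref{eq:pull},
\[\low_i\beta_a=\frac{\ell(\dbar\Theta'_{1,i}(\phi^a))}{h_a'}=\int_Y\Theta_{0,i}'(\phi)\wedge\zeta,\qquad \beta_a-\beta_b=\frac{\delta([\Theta_2(\phi^{ab})])}{h_a'h_b'}.\]
The first identity shows that the $\dbar\beta_a$ glue to $\vartheta(\phi,\zeta)$. By Lemma \ref{lem:primary}, the second represents its class by $c$ times an algebraic \v Cech cocycle.
\end{proof}

The section applies equally to the complex conjugates of the forms $\kappa_k^\circ$, on the conjugate varieties with the conjugate $\Qbar$-structures. The only change is that $A_j$ and $B_j$ exchange roles. We call this the \emph{conjugate kernel}.

For either kernel, $\vartheta$ is equivariant for our adelic structure on $\cE^n$ exactly when $\U(m)\times\U(m)$ acts on $\kappa_0$ by the character used to define that structure. The Gaussian $\varphi_0$ has weight $n-1$, and the extra determinant in \eqref{eq:fock} belongs to one factor $\U(m)$. So the condition is that $\chi_V/\chi_W$ be $(z/|z|)^{\pm1}$ at each $\iota_i$, with opposite signs for the two kernels. Given an admissible pair, we label it so that $\chi_W=\chi_V\mu_+^{-1}$ suits the first kernel and $\chi_W=\chi_V\mu_-^{-1}$ suits the conjugate one.

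\section{Central values}\label{sec:central}

Put $\Psi=\Pi\boxplus1$. Local root numbers $\varepsilon(\cdot)$ are taken with respect to an additive character $\psi^E$ of $\A_E/E$ that is trivial on $\A_F$. For conjugate self-dual parameters they are signs, and split places contribute $1$. They are $1$ on a sum of a parameter and its conjugate dual. For odd $k$, the root number of $(z/|z|)^k$ is the sign of $k$, up to a sign depending only on $\psi^E$. See \cite[\S5]{GGP}.

\begin{prop}\label{prop:mu}
Let $d=2$ and $r=1$. There are characters $\mu_\pm$ satisfying (1) and (2) of Definition \ref{def:pair} such that $L(\half,\Pi\otimes\mu_\pm)\ne0$ and $\mu_\pm$ have global root number $+1$.
\end{prop}

\begin{proof}
For $w\in\Sigma$ fix a highly ramified character $\mu_w$ of $E_w^\times$ extending $\epsilon_{E/F,w}$. By \cite[Lemme 4.16]{Del}, $\varepsilon(\Psi_w\otimes\mu_w)=\varepsilon(\mu_w)^4\det\Psi_w(y)^{-1}$, where $\mu_w(1+x)=\psi^E(yx)$ for $x$ of valuation at least half the conductor. Since $\mu_w$ is trivial on a fixed neighborhood of $1$ in $F_w^\times$, the element $y$ is the product of an element of $F_w^\times$ and a unit close to $1$. The character $\det\Psi_w$ is trivial on $F_w^\times$. Hence
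\begin{equation}\label{eq:stable}\varepsilon(\Psi_w\otimes\mu_w)=1\qquad(w\in\Sigma).\end{equation}
Fix one of the two infinity types. We construct a character $\mu$ of that type with these local components.

Let $H$ be the quasi-split unitary group in three variables. Let $N$ be the unipotent radical of a Borel subgroup, and let $Z$ be the center of $N$. The Fourier--Jacobi periods of $H$ are integrals over $\U(1)\ltimes N$ against Weil representations. They are indexed by pairs $(t,\mu)$, where $t\in F^\times$ gives the character of $Z$ and $\mu$ is a Hecke character extending $\epsilon_{E/F}$. We index them so that, on the packet of $\Pi$, a nonzero period implies $L(\half,\Pi\otimes\mu)\ne0$ \cite{BLX}.

We use the local Gan--Gross--Prasad theorem \cite{GGP,GI,Xue}. For $w\in\Sigma$ it gives a member $\pi'_w$ of the local packet with a Fourier--Jacobi functional of type $(t,\mu_w)$ for some $t$. At a real place, the member with a functional for $(z/|z|)^k$ is determined by the signs of $k+2,k,k-2$, taken up to a common sign. This triple is constant for $|k|\geq3$, and it gives the other two members for $k=1$ and $k=-1$. So there is a member whose functionals all have the desired infinity type. Let $\pi'$ be a member of the global packet with these components at $\Sigma$ and at infinity. It is cuspidal automorphic by (E1).

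For $w\in\Sigma$, the kernel of the map from $\pi_w'$ to its $Z$-coinvariants is the space of compactly supported sections of a sheaf on $F_w^\times$, whose stalk at $t$ is the twisted Jacquet module along $Z$. By the Stone--von Neumann theorem and the compactness of $\U(1)(F_w)$, each stalk is a direct sum of isotypic pieces indexed by the local characters $\mu$. The subgroup $E_w^\times$ of the torus preserves this decomposition and has open orbits on $F_w^\times$, so the sheaf decomposes too. Choose a nonzero section $v_w$ of the piece indexed by $\mu_w$. It has zero image in the $Z$-coinvariants, and it is killed by every Fourier--Jacobi functional whose character is not $\mu_w$.

Let $\Phi\in\pi'$ be a nonzero pure tensor with these components. Suppose that all periods $(t,\mu)$ with the prescribed components at $\Sigma$ vanish on $\pi'$. Expanding along $Z$ then shows that $\Phi$ vanishes on $H(\A^\Sigma)$. By weak approximation $\Phi=0$, which is absurd. So there is a $\mu$ with the prescribed components and infinity type such that $L(\half,\Pi\otimes\mu)\ne0$.

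Finally we compute the root number of $\Psi\otimes\mu$. Each of the two real places contributes $-1$. At an inert $w\notin\Sigma$, the parameter $\Psi_w$ is unramified, conjugate orthogonal and of even dimension. It is therefore the sum of a parameter and its conjugate dual, and it contributes $1$. With \eqref{eq:stable}, the product is $1$. The root number of $\Pi\otimes\mu$ is $1$ because its central value is nonzero, so that of $\mu$ is $1$ as well.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:nv}]
Take $\mu_\pm$ from Proposition \ref{prop:mu}. The characters $\chi$ are trivial at every nonsplit place. So twisting changes neither $\Sigma$ nor conditions (1) and (2), and $\mu_\pm\chi^{-1}$ has root number $+1$. By \cite{BHTY}, for a self-dual Hecke character whose infinity type is a CM type, all but finitely many twists of root number $+1$ in our tower have nonzero central value. Hence $L(\half,\mu_\pm\chi^{-1})\ne0$ for almost all $\chi$. The remaining factor in condition (3) is $L(\half,\Pi\otimes\mu_\pm)$, which is nonzero.
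\end{proof}

\section{Local theory}\label{sec:local}

\subsection{Archimedean places}

Up to a central shift, $\cE^n$ has infinitesimal character $(r,\dots,0;0,\dots,-r)$ at each real place, and $\cF_0$ has $(r,\dots,-r;0)$. So (C4) applies to both. Let $D_0,D_1$ be the limits of discrete series of $\U(m,m)$ with cohomology for $\cE^n$ in degrees $0,1$. The two representations of $\U(n,1)$ for $\cF_0$ have cohomology in degrees $m$ and $m-1$. Let $\pi^{r,r}$ be the discrete series representation of $\U(2r,1)$ with parameter $(r,\dots,1,-1,\dots,-r;0)$, which is the one generated by $\omega_i$.

\begin{lemma}\label{lem:arch}
\begin{enumerate}
\item The theta lifts to $\U(m,m)$ of the trivial representation of $\U(n)$ and of $\pi^{r,r}$ are $D_0$ and $D_1$. The Gaussian and $\psi$, respectively, have nonzero image in the corresponding irreducible quotients of the Weil representation.
\item The theta lifts of $D_0$ and $D_1$ to $\U(n,1)$ are the limits of discrete series with cohomology for $\cF_0$ in degrees $m$ and $m-1$. The forms $\kappa_0$ and $\kappa_0'$, respectively, have nonzero image in the corresponding irreducible quotients.
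\end{enumerate}
In each case no other signature of the same dimension receives a nonzero lift. In (2) this also holds for the reverse lifts, and the analogous statements hold for the conjugate kernel.
\end{lemma}

\begin{proof}
We use Paul's description \cite{Paul} of the lifts of limits of discrete series in equal and almost equal rank. Apart from zeros, it sends a parameter $(a^+,a^-;b^+,b^-)$, separated into positive and negative entries, to $(a^+,b^-;b^+,a^-)$. In (1) the two representations lift to the two limits with parameter $(r,\dots,0;0,\dots,-r)$, and the lift from the compact group is the holomorphic one. Both already occur for $\U(r,r)$, so the conservation relations \cite{SZ} exclude the other signatures of dimension $2m$. In (2) the change of splitting character shifts the parameter by $\pm\half$. For the positive sign it becomes
\[(r+\half,\dots,\half;\ \half,-\half,\dots,\half-r),\]
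so both limits lift to limits of discrete series of $\U(n,1)$. The negative sign is symmetric. Uniqueness of the signature is the dichotomy theorem of \cite{Paul}.

For the vectors we use Howe's theorem \cite{How}: if a $K$-type has minimal Fock degree in one member of a corresponding pair, then the lowest degree part of its isotypic space in the Fock model injects into the irreducible quotient. This settles the Gaussian.

The highest weight of any $K$-type of $\pi^{r,r}$ has $2r$ nonzero entries for $\U(2r)$, so its degree is at least $2r$. The minimal $K$-type is the space of primitive $(r,r)$-vectors. In the Fock model, $\psi$ is a multiple of $\bigwedge_{j\le r}A_j\wedge B_j$, of degree $2r$. Its value on the primitive vector $e_1\wedge\dots\wedge e_r\otimes\bar e_{r+1}\wedge\dots\wedge\bar e_{2r}$ is a product of two nonzero determinants. This proves (1).

The components of $\kappa_0$ and $\kappa_0'$ are $\varphi_0$ times polynomials of degree $m$ in the coordinates $x_{j\alpha},x_{j0}$, with no conjugate variables. The common center $\U(1)$ acts on them with weight $m$ in absolute value, so no Fock polynomial with the same central character has smaller degree. Under $\U(m)\times\U(m)$ they generate the scalar type of weight $n$ and its tensor product with $\mathfrak p^-$. These occur in $D_0$ and $D_1$, respectively, so Howe's theorem gives the nonvanishing. The lifts then contain the $K$-types of $\cF_0$-valued forms of degrees $m$ and $m-1$. They also have the infinitesimal character of $\cF_0$, so these forms are harmonic, which identifies the degrees.
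\end{proof}

\subsection{Nonarchimedean places}

Let $\rho$ be the irreducible representation of $G(\A_f)$ such that $\rho\otimes\pi^\vee$ is a quotient of the Weil representation of $V_f$. We check that it exists. At a split place the lift to the larger group is nonzero. At a nonsplit place, \cite[\S4]{GI} shows that the lift to the split space of dimension $n+1$ is nonzero unless $\Pi_w$ contains the trivial character. If $\Pi_w$ does contain it, then $\pi_w$ lifts to exactly one of the two spaces of dimension $n+1$, and that space need not be the split one.

To deal with this, let $\mathbf W_w$ be a skew-Hermitian space of dimension $2m$ to which $\pi_w$ lifts, chosen split when possible. It is split at almost all places. Suppose that some $\mathbf W_w$ is not split. In the situation just described, $\pi_w$ already lifts to the space of dimension $2r$ in the Witt tower of $\mathbf W_w$, and by the conservation relation it does not lift to the split space of dimension $2m$. Our construction requires the split space. We therefore make the following convention.

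\begin{defin}\label{def:member}
Throughout the paper, the member $\pi$ of the packet of $\Pi$ is chosen so that every $\pi_w$ has a nonzero lift to $G(F_w)$.
\end{defin}

This is no restriction on $\Pi$, and hence none on the $L$-function. Indeed, by \cite[\S4]{GI} every local packet has a member that lifts to the split space, the spherical member does so at almost all places, and every member of the global packet occurs in cohomology by (E1). The choice is automatic at places where the local packet is a singleton or $\Pi_w$ does not contain the trivial character. It is unaffected by the twists $\chi$ of Main Theorem \ref{mthm:main}, which are trivial at nonsplit places. The main theorems are asserted for every $\pi$ so chosen.

The representation $\rho$ inherits a $\Qbar$-structure from the algebraic tensors $\phi\otimes f$, because it is the unique irreducible quotient of the full local lift. Its parameter is $\Psi\otimes\chi_V$. Other conventions for the Weil representation replace $\Pi$ by $\Pi^\vee$ here. This is harmless, since replacing $(\Pi,\mu_\pm)$ by $(\Pi^\vee,\mu_\mp^{-1})$ preserves admissibility and all our $L$-values.

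For totally positive $a\in F^\times$, let $\rho^a$ be the conjugate of $\rho$ by the similitude $\mathrm{diag}(a1_m,1_m)$.

\begin{lemma}\label{lem:match}
Let $d=2$ and let $(\mu_+,\mu_-)$ be admissible. There are a totally positive $a$, a space $W$ as in Section \ref{sec:kernel}, and an automorphic character $\nu$ of $\U(1)$ with the following property. The lift $\sigma_+$ of $\rho$ for $\chi_W=\chi_V\mu_+^{-1}$ and the lift $\sigma_-$ of $\rho^a$ for $\chi_W=\chi_V\mu_-^{-1}$ are nonzero representations of $\U(W)(\A_f)$, and $\sigma_-\cong\sigma_+\otimes(\nu\circ\det)$.
\end{lemma}

\begin{proof}
Put $t_w=\varepsilon(\mu_{+,w})\varepsilon(\mu_{-,w})$. It is $1$ at split places and on $\Sigma$, and it is $-1$ at both real places. The product of all $t_w$ is $1$, since $L(\half,\mu_\pm)\ne0$. So the product over the finite places is $1$, and there is a totally positive $a$ with $\epsilon_{E/F,w}(a)=t_w$ for all finite $w$.

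Let $w$ be finite and nonsplit. The representation $\rho_w$ is labelled in its packet by signs $\delta(\alpha)$, one for each irreducible conjugate orthogonal constituent $\alpha$ of $\Psi_w$. By \cite[\S4]{GI}, it lifts to exactly one Hermitian space of dimension $2m$, determined by $\varepsilon(\Psi_w\otimes\mu_w)$. The lift has parameter $\Psi_w\otimes\mu_w$ and signs $\delta(\alpha)\varepsilon(\alpha\otimes\mu_w)$. Conjugation by a similitude of factor $a$ changes the Whittaker datum, and multiplies $\delta(\alpha)$ by $\epsilon_{E/F,w}(a)^{\dim\alpha}$ \cite[\S10]{GGP}.

If $w\in\Sigma$, the two sets of data are identical. If $w\notin\Sigma$, then $\varepsilon(\Psi_w\otimes\mu_{\pm,w})=1$, as in the proof of Proposition \ref{prop:mu}, and the only $\alpha$ is the trivial character. Its two signs agree by the choice of $a$. So at each nonsplit place the two lifts live on the same space and differ by the twist corresponding to $\mu_-/\mu_+$. The same holds at split places, where packets are singletons. This twist defines $\nu$.

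At the real places, dichotomy selects the signature $(n,1)$ by Lemma \ref{lem:arch}. The local spaces come from a global $W$ because $L_0(\mu_+)\ne0$ forces the global root number of $\Psi\otimes\mu_+$ to be $1$; see \cite{Yam}.
\end{proof}

\section{Regulator computation}\label{sec:reg}

\subsection{The Rallis inner product formula}

We use the formula of \cite{Yam,GQT} in the following form. Consider the theta lift of a tempered cuspidal representation of a unitary group to a unitary group of the same dimension, or of dimension one larger. Assume that the lifts to smaller members of the Witt tower vanish. Then the lift is cuspidal, and for factorizable data
\begin{equation}\label{eq:rallis}
\|\theta(\phi,f)\|^2=c\,L(s_0)\,\|f\|^2\prod_vZ_v(\phi_v,f_v).
\end{equation}
Here $L(s)$ is the standard $L$-function twisted by the splitting character, and $s_0=\half$ or $1$ in the two cases. The $Z_v$ are normalized doubling integrals of unit vectors, and almost all of them are $1$. Norms are taken for Tamagawa measures, and $c\approx1$. At finite places, $Z_v$ is a value of a rational function with algebraic coefficients when the data are algebraic.

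At a finite place, $Z_v$ is not identically zero if the local lift is nonzero \cite[\S11]{GQT}. The same is true at the real places in the cases of Lemma \ref{lem:arch}. Indeed, the doubling integral is nonzero on the degenerate principal series, which is spanned by the Siegel--Weil sections of all signatures of the given dimension \cite{LZ}, and only one signature has a nonzero lift.

Consequently, if $L(s_0)$ and the local lifts are nonzero, the global lift is nonzero and is the tensor product of the local lifts. For our fixed archimedean vectors and algebraic finite data with nonzero image, \eqref{eq:rallis} then reads
\begin{equation}\label{eq:rallis2}\|\theta(\phi,f)\|^2\approx L(s_0)\|f\|^2.\end{equation}
The assumption on the Witt tower holds below. For $\pi$ it was checked in Lemma \ref{lem:orth}, and in equal rank it follows from temperedness.

\subsection{Covolumes}

Let $\mathcal H$ be one of our coherent cohomology groups at infinite level. Let $\sigma$ be an irreducible constituent with non-Eisenstein eigenvalues, and let $w\in\sigma$ be a nonzero algebraic vector. The space
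\[\mathcal H(w)=\{e(w):e\in\Hom(\sigma,\mathcal H)\}\]
is an algebraic subspace of $\mathcal H$. It consists of harmonic cusp forms by (C3), so it carries the Petersson metric. Let $\cov(\sigma,\mathcal H)$ be the square root of the Gram determinant of an algebraic basis. Up to $\sim$, this is independent of the basis and of $w$. Indeed, two choices of $w$ differ by an algebraic Hecke operator, and the ratio of their norms is algebraic.

\subsection{The period structure}

Here $d\geq2$ is arbitrary. Put $\mathcal H_S=\varinjlim H^1(S,\cE^n)$. Choose an algebraic $K$-invariant $\phi$ such that the image $w$ of $\phi\otimes f$ in $\rho$ is nonzero. Let $\eta_1,\dots,\eta_d$ be the forms of Proposition \ref{prop:cycles}.

\begin{prop}\label{prop:basis}
The $\eta_i$ are harmonic cusp forms. They form an orthogonal basis of $\mathcal H_S(w)$, and $\|\eta_i\|^2\approx L(1,\Pi)$.
\end{prop}

\begin{proof}
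The function $\eta_i(\low_i)$ is a theta lift from $\U(V_i)$, and $L(1,\Pi)\ne0$. By Lemma \ref{lem:arch}(1) and \eqref{eq:rallis2}, it is a nonzero cusp form of the stated norm. It generates a representation $\rho^{(i)}$ with finite part $\rho$, with component $D_1$ at the $i$-th real place, and with $D_0$ at the others. Its finite vector is $w$. So $\eta_i$ is harmonic and lies in $\mathcal H_S(w)$. The $\rho^{(i)}$ are distinct, so the $\eta_i$ are orthogonal. By (E1), (C3) and (C4), these are the only representations that can contribute to $\Hom(\rho,\mathcal H_S)$, and each contributes one dimension.
\end{proof}

\begin{defin}\label{def:lambda}
Let $\Lambda(\pi)\subseteq\C^d$ be the set of vectors $(\lambda([\eta_i]))_i$, where $\lambda$ runs over the algebraic linear forms on $\mathcal H_S(w)$.
\end{defin}

This is a $\Qbar$-structure on $\C^d$ by Proposition \ref{prop:basis}. It does not depend on $\phi$, since any two choices of $w$ differ by an algebraic Hecke operator.

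\begin{proof}[Proof of Main Theorem \ref{mthm:geom}]
Extend $\lambda$ to an algebraic linear form on $H^1(S,\cE^n)$ and apply Proposition \ref{prop:cycles}.
\end{proof}

\subsection{The class number formula}

\begin{proof}[Proof of Main Theorem \ref{mthm:cnf}]
A basis of $\Lambda(\pi)$ gives the matrix expressing $\eta_1,\eta_2$ in an algebraic basis of $\mathcal H_S(w)$. By Proposition \ref{prop:basis},
\begin{equation}\label{eq:one}
R(\pi)\cov(\rho,\mathcal H_S)\sim\|\eta_1\|\,\|\eta_2\|\approx L(1,\Pi).
\end{equation}
It remains to compute the covolume. Take $a,W,\nu,\sigma_\pm$ from Lemma \ref{lem:match}, and put
\[\mathcal H_Y=\varinjlim H^n(\ol Y,\cF_0),\qquad \mathcal H_Y^*=\varinjlim H^n(\ol Y,\cF^*).\]

Since $L_0(\mu_+)\ne0$, the representations $\rho^{(1)},\rho^{(2)}$ have nonzero cuspidal lifts to $\U(W)$ with finite part $\sigma_+$. By Lemma \ref{lem:arch}(2), they contribute to $\mathcal H_Y$ in bidegrees $(m-1,m)$ and $(m,m-1)$. By (E1), (C3) and (C4) there is no other contribution. So for algebraic $w'\in\sigma_+^\vee$, the dual space $\mathcal H_Y^*(w')$ has an orthogonal basis $\zeta_1,\zeta_2$ belonging to the contragredients of these two lifts.

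Choose an algebraic $\phi'$ such that $\phi'\otimes w'$ has nonzero image $w''$ in $\rho$. By Lemma \ref{lem:arch}(2) and \eqref{eq:rallis2}, $\vartheta(\phi',\zeta_i)$ is a nonzero harmonic form in $\rho^{(i)}$ with finite vector $w''$, and
\[\|\vartheta(\phi',\zeta_i)\|^2\approx L_0(\mu_+)\|\zeta_i\|^2.\]
The vector $w''$ is proportional to an algebraic one, because $\Qbar$-structures on $\rho$ are unique up to scaling. Thus $\vartheta(\phi',\cdot)$ is an isomorphism $\mathcal H_Y^*(w')\to\mathcal H_S(w'')$ that takes an orthogonal basis to an orthogonal basis. By Proposition \ref{prop:kernel} it is algebraic up to a constant. Hence
\begin{equation}\label{eq:two}
\cov(\rho,\mathcal H_S)\approx L_0(\mu_+)\cov(\sigma_+^\vee,\mathcal H_Y^*).
\end{equation}

The map $\tau\mapsto a\tau$ induces an automorphism of the tower $S$ that preserves algebraic Fourier coefficients and scales Petersson norms by an algebraic number. So $\rho^a$ has the same covolume as $\rho$. Apply the preceding argument to $\rho^a$ and the conjugate kernel. Its source consists of the complex conjugates of the $\sigma_-$-isotypic forms in $\mathcal H_Y^*$, and conjugation preserves covolumes. Hence
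\begin{equation}\label{eq:three}
\cov(\rho,\mathcal H_S)\approx L_0(\mu_-)\cov(\sigma_-,\mathcal H_Y^*).
\end{equation}

At each real place the canonical bundle of the ball is $\cL^{2m}\otimes\det W^\vee$. On $Y$ we therefore have $\cF^*=\cF_0\otimes\mathcal D$, where $\mathcal D$ is the flat line bundle attached to $\det W^\vee$ at the two places. Since $\sigma_+$ occurs in $\mathcal H_Y$ and $\sigma_-=\sigma_+\otimes(\nu\circ\det)$ occurs in $\mathcal H_Y^*$, comparing central characters shows that $\nu\circ\det$ is a section of $\mathcal D$. It has constant norm. It is pulled back from the finite Shimura variety of $\U(1)$, where it is algebraic up to a CM period depending only on $E$ and the CM type. By (C3), the canonical and subcanonical extensions of $\cF_0\otimes\mathcal D$ have the same $\sigma_-$-isotypic cohomology. So multiplication by $\nu\circ\det$ gives
\begin{equation}\label{eq:four}
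\cov(\sigma_-,\mathcal H_Y^*)\approx\cov(\sigma_+,\mathcal H_Y).
\end{equation}

Finally, Serre duality is a perfect algebraic pairing between the $\sigma_+$-part of $\mathcal H_Y$ and the $\sigma_+^\vee$-part of $\mathcal H_Y^*$. By (C2) and the Hodge star, it identifies each Petersson metric with the dual of the other, up to a factor $\approx1$. This factor is independent of $W$ and the level, because the Tamagawa number is $2$ and the Chern volume of $Y$ is rational. Thus
\begin{equation}\label{eq:five}
\cov(\sigma_+,\mathcal H_Y)\cov(\sigma_+^\vee,\mathcal H_Y^*)\approx1.
\end{equation}

Multiplying \eqref{eq:two} by \eqref{eq:three} and using \eqref{eq:four} and \eqref{eq:five}, we obtain
\[\cov(\rho,\mathcal H_S)^2\approx L_0(\mu_+)L_0(\mu_-).\]
The functional equation and conjugate self-duality give $L''(0,\pi)\approx L(1,\Pi^\vee)=L(1,\Pi)$. Substituting both into the square of \eqref{eq:one} proves the theorem.
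\end{proof}

\end{document}
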